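\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sm}{\mathrm{Sm}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coind}{coind}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
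\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Equivariant rigidity and the affine line]{Rigidity for Equivariant Pseudo Pretheories and Actions on the Affine Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field and $\ell\neq\ch(k)$ a prime. We determine the finite groups $G$ for which Gabber rigidity holds for all homotopy invariant $G$-equivariant pseudo pretheories over $k$ with $\ell$-primary torsion values. The condition is that each subgroup of order divisible by $\ch(k)$ acts without fixed points on the affine line over an extension of $k$ of degree prime to $\ell$. It holds for all groups of invertible order, and it gives rigidity for arbitrary Henselian pairs. For presheaves with equivariant transfers and for $K_0^G$-presheaves, no condition on the finite group is needed.
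\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Rigidity for algebraic $K$-theory with finite coefficients goes back to Suslin \cite{Sus83}, Gillet--Thomason \cite{GT84}, and Gabber \cite{Gab92}. Suslin and Voevodsky \cite{SV96} derived it, for Henselizations of smooth varieties, from homotopy invariance and transfers along divisors in relative curves. The pseudo pretheories of Friedlander and Suslin \cite[Section~10]{FS02} axiomatize such transfers in a form which includes $K$-theory.

Heller, Ravi, and {\O}stv{\ae}r \cite{HRO} introduced pseudo pretheories on the category $\Sm^G_k$ of smooth $k$-schemes with an action of a finite group $G$ whose order is invertible in $k$. Their main theorem has two parts. The first is Suslin rigidity for two sections of a relative curve with a good compactification. The second is Gabber rigidity at a closed point with separable residue field, under the assumption that all representations of $G$ over $k$ split into one dimensional ones. This assumption forces $G$ to be abelian and $k$ to contain enough roots of unity.

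In this paper we find the exact condition on $G$ and $k$ under which Gabber rigidity holds. We allow all finite groups, including those of order divisible by the characteristic. Let $\ell\neq\ch(k)$ be a prime. We call $G$ \emph{$\ell$-admissible over $k$} if every subgroup of $G$ whose order is zero in $k$ has an action without fixed points on $\A^1_{k'}$, for some finite extension $k'/k$ of degree prime to $\ell$. Presheaves are extended to all affine $G$-schemes by left Kan extension; on limits of smooth affine $G$-schemes this is the usual extension by direct limits (see \S\ref{sub:rigid}).

\begin{theorem}\label{thm:main}
Let $k$ be a field, $G$ a finite group, and $\ell\neq\ch(k)$ a prime. Let $F$ range over the homotopy invariant equivariant pseudo pretheories on $\Sm^G_k$ with $\ell$-primary torsion values. The following are equivalent.
\begin{enumerate}
\item The group $G$ is $\ell$-admissible over $k$.
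\item For every $F$ and every Henselian pair $(A,I)$ of $k$-algebras with $G$-action, restriction is an isomorphism
\[
F(\spec(A))\xrightarrow{\cong}F(\spec(A/I)).
\]
\item For every $F$, every smooth affine $G$-scheme $X$, and every point $x\in X$, restriction is an isomorphism
\[
F(\spec(\OO^h_{X,Gx}))\xrightarrow{\cong}F(Gx).
\]
\item Let $S$ be the Henselization of a smooth affine $G$-scheme at a closed orbit, and let $X\to S$ be smooth, affine, and equivariant, of any relative dimension. Then for every $F$, two equivariant sections which agree on the closed orbit induce the same map $F(X)\to F(S)$.
\end{enumerate}
\end{theorem}

Condition (1) is vacuous when $|G|$ is invertible in $k$. Since a torsion presheaf is the sum of its primary parts, the hypotheses in \cite[Theorem~1.1]{HRO} on representations, on the point, on the relative dimension, and on compactifications can all be dropped. Condition (1) also holds for every supersolvable group, in every characteristic. It fails whenever $G$ has a perfect subgroup of order divisible by $\ch(k)$, and it can depend on $\ell$; see Example~\ref{ex:groups}. For theories with more transfers the obstruction disappears.

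\begin{theorem}\label{thm:transfers}
Let $k$ be any field and $G$ any finite group. Let $F$ be a presheaf with equivariant transfers or a $K_0^G$-presheaf. Suppose that $F$ is homotopy invariant and that each of its sections is killed by an integer invertible in $k$. Then $F(\spec(A))\to F(\spec(A/I))$ is an isomorphism for every Henselian pair $(A,I)$ of $k$-algebras with $G$-action.
\end{theorem}

The closest later result is that of Naumann and Ravi \cite{NR20}. They prove rigidity of equivariant $K$-theory modulo $n$ for all Henselian pairs, provided $n|G|$ is invertible and $n$ is prime to $|G|$. Their method is specific to $K$-theory, and it does not need a base field. For Henselizations of smooth affine $G$-schemes along smooth invariant subschemes, Theorem~\ref{thm:transfers} applies to $K$-theory without either condition on $|G|$. We do not compare the Kan extension with the $K$-theory of singular rings. For the trivial group, Druzhinin \cite{Dru18} proved rigidity for smooth affine Henselian pairs and presheaves with framed transfers. As in his work and in \cite{SV96}, our argument for groups of invertible order joins two maps by a relative curve and divides in a relative Picard group. The additional point is that the curve can be pulled back from the quotient by $G$. The remaining groups are handled by an induction theorem (Theorem~\ref{thm:induction}) and by a pseudo pretheory built from jets of fixed point schemes (Proposition~\ref{prop:FT}).

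The paper is organized as follows. Section~\ref{sec:prelim} collects facts on Henselian pairs, Kan extensions, and actions on the affine line. In Section~\ref{sec:transfers} we recall equivariant pseudo pretheories and prove the induction theorem. Section~\ref{sec:curves} treats divisors on \'etale neighborhoods of the affine line. The rigidity theorems are proved in Section~\ref{sec:rigidity}. In Section~\ref{sec:failure} we give a counterexample for each group which is not $\ell$-admissible, and so complete the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field and $G$ is a finite group of arbitrary order. All actions are over $k$. Objects of $\Sm^G_k$ are separated and of finite type, and $\A^1$ has the trivial action unless another one is specified. We write $X^G$ for the fixed point scheme of $X$. For a subgroup $H\subseteq G$, restriction of the action is denoted by $\res$ and its left adjoint by $G\times^H-$. For a point $x$ of an affine $G$-scheme $X$, the scheme $Gx$ is the disjoint union of the spectra of the residue fields of the points in the orbit. The ring $\OO^h_{X,Gx}$ is the Henselization of the semilocal ring of the orbit along its Jacobson radical.

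\subsection{Henselian pairs}
A pair with $G$-action is a ring with $G$-action together with an invariant ideal. We use the following standard facts, see \cite[Chapter~XI]{Ray70} and \cite[Tags 09XD, 0EM7]{Stacks}.
\begin{itemize}
\item[(H1)] If $(A,I)$ is Henselian, then $I$ lies in the Jacobson radical, and $E(A)\to E(A/I)$ is bijective for every affine \'etale $A$-scheme $E$.
\item[(H2)] Henselization is left adjoint to the inclusion of Henselian pairs into pairs. The Henselization of $(A,I)$ is the filtered colimit of the \'etale $A$-algebras $A'$ with $A/I\cong A'/IA'$. It is Noetherian if $A$ is.
\item[(H3)] The Henselization depends only on the radical of $I$, and it commutes with base change along finite ring maps.
\end{itemize}

\begin{lemma}\label{lem:quotient}
Let $B$ be a $k$-algebra of finite type with $G$-action, and let $(A,I)$ be its Henselization along an invariant ideal $J$. Let $(R,\fa)$ be the Henselization of $(B^G,J\cap B^G)$. Then $R$ is Noetherian, $A\cong B\otimes_{B^G}R$ equivariantly, $A$ is finite over $R$, and $I$ and $\fa A$ have the same radical.
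\end{lemma}
\begin{proof}
The algebra $B^G$ is of finite type and $B$ is finite over it. An element $b\in J$ is a root of $\prod_g(t-gb)$, whose lower coefficients lie in $J\cap B^G$. Hence $J$ and $(J\cap B^G)B$ have the same radical. Now apply (H2) and (H3).
\end{proof}

We also need Gabber's form of proper base change.

\begin{theorem}[{\cite[Corollary~1]{Gab94}}]\label{thm:gabber}
Let $(R,\fa)$ be a Henselian pair, $P$ a proper $R$-scheme, and $\mathcal F$ a torsion \'etale sheaf on $P$. Then restriction $H^i(P,\mathcal F)\to H^i(P\otimes_RR/\fa,\mathcal F)$ is an isomorphism for all $i$.
\end{theorem}

\subsection{Rigid presheaves}\label{sub:rigid}
Let $F$ be a presheaf of abelian groups on $\Sm^G_k$. For an arbitrary affine $G$-scheme $S$ over $k$ put
\[
F(S)=\colim_{f\colon S\to U}F(U),
\]
where $f$ runs over the equivariant maps to smooth affine $G$-schemes. This group is generated by the elements $f^*\alpha$ with $\alpha\in F(U)$. On smooth affine $G$-schemes it is the given presheaf. If $S$ is a cofiltered limit of smooth affine $G$-schemes $S_\nu$, then $\Hom_G(S,U)=\colim\Hom_G(S_\nu,U)$, and so $F(S)=\colim F(S_\nu)$. Thus $F(\spec(\OO^h_{X,Gx}))$ has the same meaning as in \cite{HRO}, and so does $F(Gx)$ when $k(x)/k$ is separable.

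\begin{definition}
The presheaf $F$ is \emph{rigid} if $F(\spec(A))\to F(\spec(A/I))$ is bijective for every Henselian pair $(A,I)$ of $k$-algebras with $G$-action.
\end{definition}

Direct sums and retracts of rigid presheaves are rigid.

\begin{lemma}\label{lem:res}
Let $H\subseteq G$ be a subgroup. If $\Phi$ is a rigid presheaf on $\Sm^H_k$, then $\Phi\circ\res$ is a rigid presheaf on $\Sm^G_k$.
\end{lemma}
\begin{proof}
It is enough to show that the natural map $(\Phi\circ\res)(S)\to\Phi(\res S)$ between the two extensions is bijective for each affine $G$-scheme $S$. Restriction has a right adjoint $\coind$. The underlying scheme of $\coind U$ is a product of $[G:H]$ copies of $U$, so $\coind$ preserves smooth affine schemes. Write $\epsilon\colon\res\coind U\to U$ for the counit, and $f^\sharp\colon S\to\coind U$ for the adjoint of $f\colon\res S\to U$. The rule $f^*\alpha\mapsto (f^\sharp)^*(\epsilon^*\alpha)$ is well defined by naturality of $\epsilon$. The triangle identities show that it is an inverse.
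\end{proof}

\subsection{Actions on the affine line}
An action of a finite group $H$ on $\A^1_k$ has the form $g\cdot z=\chi(g)z+c(g)$, where $\chi\colon H\to k^\times$ is a character and $c$ is a $1$-cocycle with values in the one dimensional representation $\chi$. We say that the action is \emph{without fixed points} if its fixed point scheme is empty. That scheme is defined by linear equations, so it is nonempty exactly when $c$ is a coboundary. This proves the first part of the next lemma.

\begin{lemma}\label{lem:affine}
Let $H$ be a finite group.
\begin{enumerate}
\item Every action of $H$ on $\A^1_k$ has a fixed point if and only if $H^1(H,\chi)=0$ for all characters $\chi\colon H\to k^\times$.
\item If $H$ acts on $\A^1_k$ without fixed points, then there are a finite subfield $\F_q\subseteq k$, a subgroup $\mu_m\subseteq\F_q^\times$ of order $m$, and a surjection $H\to\F_q\rtimes\mu_m$.
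\end{enumerate}
\end{lemma}
\begin{proof}
For (2), let $\mu_m$ be the image of $\chi$, and let $Q\subseteq k$ be the group of translations in the image of $H$. If $m>1$, an element whose multiplier generates $\mu_m$ has a fixed point, which we take as the origin. Thus in all cases the image of $H$ is $Q\rtimes\mu_m$, and $Q\neq0$ because there is no fixed point. So $k$ has characteristic $p>0$, and $Q$ is a vector space over $\F_q=\F_p[\mu_m]$. Choose an $\F_q$-linear surjection $Q\to\F_q$.
\end{proof}

\begin{example}\label{ex:groups}
Let $\ch(k)=p>0$.
\begin{enumerate}
\item Supersolvable groups are $\ell$-admissible for all $\ell\neq p$. Indeed, let $H$ be supersolvable of order divisible by $p$. Dividing by the normal Hall subgroup for the primes larger than $p$, we may assume $H=Q\rtimes Q'$ with $Q$ a Sylow $p$-subgroup. The Frattini quotient of $Q$ is a sum of one dimensional $\F_p[Q']$-modules. Hence $H$ maps to $\F_p\rtimes\F_p^\times$ with image containing the translations.
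\item A perfect group can only act trivially on $\A^1$. So a group with a perfect subgroup of order divisible by $p$ is never $\ell$-admissible. For $n\geq5$, the symmetric group $S_n$ is $\ell$-admissible exactly when $p>n$.
\item Over $k=\F_2$, the group $\F_8\rtimes\F_8^\times$ is $\ell$-admissible exactly for the odd primes $\ell\neq3$. Its proper subgroups of even order are $2$-groups. The group itself has no proper quotient of even order, so it acts without fixed points on $\A^1_{k'}$ if and only if $\F_8\subseteq k'$.
\end{enumerate}
\end{example}

\section{Equivariant pseudo pretheories and induction}\label{sec:transfers}

\subsection{Transfers}
By a \emph{curve} we mean a smooth affine morphism $X\to S$ of pure relative dimension one in $\Sm^G_k$. A \emph{finite divisor} on it is an invariant effective Cartier divisor which is finite and surjective over $S$. Recall that on a smooth relative curve over any base, a locally principal closed subscheme which is finite over the base is an effective Cartier divisor and is flat over the base \cite[Tag 062Y]{Stacks}. For an invariant divisor $D$, the line bundle $\OO(D)$ carries the linearization for which its canonical section is invariant.

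\begin{definition}[{\cite[Definition~3.3]{HRO}}]\label{def:pseudo}
An \emph{equivariant pseudo pretheory} is a presheaf $F$ of abelian groups on $\Sm^G_k$ taking disjoint unions to direct sums, equipped with a homomorphism $\tr_D\colon F(X)\to F(S)$ for each finite divisor $D$ on a curve $X\to S$. These maps must satisfy three axioms.
\begin{itemize}
\item[(T1)] They commute with base change along maps $S'\to S$ in $\Sm^G_k$.
\item[(T2)] If $D$ is the image of an equivariant section $i$, then $\tr_D=i^*$.
\item[(T3)] If $\OO(D)|_{D'}$ is equivariantly trivial, then $\tr_{D+D'}=\tr_D+\tr_{D'}$.
\end{itemize}
It is \emph{homotopy invariant} if $F(S)\to F(S\times\A^1)$ is bijective for all $S$.
\end{definition}

In \cite{HRO} the divisors are only required to surject onto a component of $S$. This makes no difference, as $F$ is additive. Our counterexamples will have transfers for all invariant effective divisors which are finite over the base.

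\begin{remark}
Transfers need not be additive in $D$. For the sign action of $\Z/2$ on $\A^1$ in characteristic different from two and $F=K_0^G$, the class $\tr_{2[0]}(1)$ is the regular representation, not $2$. So divisibility of a divisor class by $n$ does not by itself give divisibility of its transfer. We verify the hypothesis of (T3) each time we add divisors, and we do not use the rigidity theorems of \cite{HRO}.
\end{remark}

In the rest of this section $F$ is a homotopy invariant equivariant pseudo pretheory on $\Sm^G_k$. Let $\DD$ be a finite divisor on a curve $\XX\to S\times\A^1$, and denote the fibers over $0,1\in\A^1$ by subscripts. By (T1) and homotopy invariance,
\begin{equation}\label{eq:homotopy}
\tr_{\DD_0}(\beta|_{\XX_0})=\tr_{\DD_1}(\beta|_{\XX_1})\qquad\text{for all }\beta\in F(\XX).
\end{equation}
Note that the curve, as well as the divisor, may vary.

\begin{lemma}\label{lem:induced}
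Suppose that $Z\in\Sm^G_k$ has an equivariant map to $G/H$. Then $F(-\times Z)\cong\Phi\circ\res$ for a homotopy invariant equivariant pseudo pretheory $\Phi$ on $\Sm^H_k$ whose values are among those of $F$.
\end{lemma}
\begin{proof}
We have $Z\cong G\times^HZ'$, where $Z'$ is the fiber over the trivial coset. Put $\Phi(Y)=F(G\times^H(Y\times Z'))$. The functor $Y\mapsto G\times^H(Y\times Z')$ preserves disjoint unions, products with $\A^1$, curves and their base changes, sections, finite divisors, and equivariant trivializations. So $\Phi$ inherits all the required structure. Finally $S\times Z\cong G\times^H(\res S\times Z')$ for a $G$-scheme $S$.
\end{proof}

\subsection{An induction theorem}
For a finite divisor $D$ on a curve $X\to\spec(k)$, let $\tau(X,D)$ be the endomorphism of the presheaf $F$ given by
\[
F(S)\xrightarrow{\mathrm{pr}^*}F(S\times X)\xrightarrow{\tr_{S\times D}}F(S).
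\]
It is the identity if $D$ is a rational fixed point. For a finite divisor $\DD$ on a curve $\XX\to\A^1$, formula \eqref{eq:homotopy} gives $\tau(\XX_0,\DD_0)=\tau(\XX_1,\DD_1)$.

\begin{lemma}\label{lem:normalcone}
Let $X\to\spec(k)$ be a curve and let $w\in\OO(X)$ satisfy $w(gx)=\chi(g)w(x)$ for a character $\chi\colon G\to k^\times$. Suppose that the zero scheme $Z$ of $w$ is nonempty and \'etale over $k$. Then $\tau(X,Z)$ factors through the pullback $F\to F(-\times Z)$.
\end{lemma}
\begin{proof}
We deform to the normal bundle. Let $L$ be the affine line with action $\chi$, and put
\[
\XX=\{(x,y,\lambda)\in X\times L\times\A^1: w(x)=\lambda y\}.
\]
This is smooth over $\A^1$ by the Jacobian criterion: where $\lambda\neq0$ differentiate in $y$, and where $\lambda=0$ use that $dw$ is nonzero along $Z$. The divisor $\{y=0\}$ is $Z\times\A^1$. Comparing the fibers over $1$ and $0$ gives $\tau(X,Z)=\tau(Z\times L,Z\times0)$. The pullback $F(S)\to F(S\times Z\times L)$ factors through $F(S\times Z)$.
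\end{proof}

The next proof uses a family of Artin--Schreier curves in which a wild fixed point breaks up. Deformations that split ramification points are familiar from the moduli of such curves, see e.g.\ \cite{PZ12}. A different motivic use of the free action of $\Z/p$ on $\A^1$ appears in \cite[\S6.1]{BH26}.

\begin{theorem}[Induction]\label{thm:induction}
Let $\ch(k)=p>0$. Suppose that $G$ acts without fixed points on the affine line over an extension of $k$ of degree $d$. Then there are a power $q$ of $p$ and finitely many finite \'etale $G$-schemes $Z_i$ over $k$, each with an equivariant map to $G/H_i$ for a proper subgroup $H_i$, such that multiplication by $dq$ factors as a composite of maps of presheaves
\[
F\longrightarrow\bigoplus_iF(-\times Z_i)\longrightarrow F.
\]
\end{theorem}
\begin{proof}
Assume first that $d=1$. By Lemma~\ref{lem:affine}, $G$ surjects onto $\Gamma=\F_q\rtimes\mu_m$ with $\F_q\subseteq k$. Put $h=\lambda+u^{pm}$ and
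\[
\XX=\{(\lambda,u,v)\in\A^3: v^q-h^{q-1}v=u\}.
\]
Let the element $z\mapsto\zeta z+b$ of $\Gamma$ act by
\[
(\lambda,u,v)\longmapsto(\lambda,\ \zeta u,\ \zeta v+bh).
\]
The function $h$ is invariant, so this is an action on $\A^3$. Since $\zeta^q=\zeta$ and $b^q=b$, both sides of the equation of $\XX$ are multiplied by $\zeta$. Thus $\Gamma$, and hence $G$, acts on $\XX$. The partial derivative of $v^q-h^{q-1}v-u$ with respect to $u$ is $-1$. So $\lambda\colon\XX\to\A^1$ is a curve, and $v$ is an \'etale coordinate on its fibers.

The divisor $\{u=0\}$ is given by $v^q=\lambda^{q-1}v$ and is finite over $\A^1$. Its fiber over $0$ is $q\cdot o$, where $o\in\XX_0$ is the fixed point $u=v=0$. Its fiber over $1$ is the reduced orbit $Z_1=\F_q\cong\Gamma/\mu_m$. Therefore
\begin{equation}\label{eq:first}
\tau(\XX_0,q\cdot o)=\tau(\XX_1,Z_1).
\end{equation}
The map $u^m\colon\XX_0\to\A^1$ is finite and invariant, so its graph is a finite divisor on the curve $\XX_0\times\A^1\to\A^1$. This gives
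\begin{equation}\label{eq:second}
\tau(\XX_0,qm\cdot o)=\tau(\XX_0,Z_2),\qquad Z_2=\{u^m=1,\ v^q-v=u\}.
\end{equation}
Here $Z_2$ is \'etale over $k$, and $u$ maps it equivariantly to $\mu_m=\Gamma/\F_q$.

On $\XX_0$ the function $v$ is a uniformizer at $o$, and $h$ vanishes there to order $qpm\geq2m$. Hence $v^m$ is an invariant generator of $(v^m)/(v^{2m})=\OO(-m\cdot o)|_{m\cdot o}$. So for every $j$ the bundle $\OO(jm\cdot o)$ is equivariantly trivial on $m\cdot o$, and also on $o$. Put $\theta=\tau(\XX_0,m\cdot o)$ and $r=(q-1)/m$. Repeated use of (T3), together with (T2), yields
\[
\tau(\XX_0,q\cdot o)=\mathrm{id}+r\theta,\qquad\tau(\XX_0,qm\cdot o)=q\theta.
\]
If $m=1$, then $\theta=\mathrm{id}$, and \eqref{eq:first} reads $q\cdot\mathrm{id}=\tau(\XX_1,Z_1)$. If $m>1$, then \eqref{eq:first} and \eqref{eq:second} give
\[
q\cdot\mathrm{id}=q\,\tau(\XX_1,Z_1)-r\,\tau(\XX_0,Z_2).
\]
Apply Lemma~\ref{lem:normalcone} with $w=u$ on $\XX_1$ and, if $m>1$, with $w=u^m-1$ on $\XX_0$. The subgroups $H_1$ and $H_2$ are the preimages of $\mu_m$ and $\F_q$, of index $q$ and $m$. This settles the case $d=1$.

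In general, Lemma~\ref{lem:affine} gives $G\to\F_q\rtimes\mu_m$ with $\F_q$ contained in the given extension. The subfield $k'=k(\F_q)$ is separable over $k$, of degree $d'$ dividing $d$. Write $k'=k[t]/(w)$ with $w$ monic. The divisor $(1-\lambda)t^{d'}+\lambda w(t)=0$ and (T3) show that
\[
\tau(\A^1,\spec(k'))=\tau(\A^1,d'[0])=d'\cdot\mathrm{id}.
\]
By Lemma~\ref{lem:normalcone}, multiplication by $d'$ factors through $F(-\times\spec(k'))$. The restriction of $F$ to $\Sm^G_{k'}$ is a homotopy invariant equivariant pseudo pretheory over $k'$, to which the first case applies. So multiplication by $q$ on $F(-\times\spec(k'))$ factors through $\bigoplus_iF(-\times Z_i)$, with $Z_i$ finite \'etale over $k'$. Combining the two factorizations proves the theorem.
\end{proof}

\section{\'Etale neighborhoods of the affine line and compactifications}\label{sec:curves}

No group acts in this section. Let $(R,\fa)$ be a Noetherian Henselian pair, and let $C\to\A^1_R$ be an affine \'etale morphism which is an isomorphism over $R/\fa$. We identify sections of $C\to\spec(R)$ with their images.

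\begin{lemma}\label{lem:trivial}
If $D$ and $D'$ are effective Cartier divisors on $C$ which are finite over $R$, then $\OO(D)|_{D'}$ is trivial.
\end{lemma}
\begin{proof}
Modulo $\fa$, the divisor $D$ is a finite flat subscheme of $\A^1_{R/\fa}$. Over each connected component of the base it is defined by a monic polynomial, so it is principal. Hence $\OO(D)|_{D'}$ has a generator modulo $\fa$. Any lift is a generator, because $\fa\OO(D')$ lies in the Jacobson radical of the coordinate ring of $D'$.
\end{proof}

A finite cover of $\P^1_R$ compactifying $C$ may have whole fiber components in its boundary. We contract them, following the argument of \cite[\S6.7]{BLR}.

\begin{lemma}\label{lem:compactify}
Let $s$ be a section of $C$. There are an open subscheme $C'\subseteq C$ containing $\A^1_{R/\fa}$ and all sections of $C$, and an open immersion $j\colon C'\to P$ into a projective $R$-scheme on which $s$ is an ample Cartier divisor.
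\end{lemma}
\begin{proof}
By Zariski's main theorem, $C$ is open in a scheme $\overline C$ which is finite over $\P^1_R$. The section $s$ is closed in $\overline C$, hence is an effective Cartier divisor on it. Consider the sequences
\[
0\to\OO_{\overline C}((e-1)s)\to\OO_{\overline C}(es)\to\OO(es)|_s\to0.
\]
Since $s$ is affine, the maps $H^1(\overline C,\OO((e-1)s))\to H^1(\overline C,\OO(es))$ are surjective. These are finitely generated $R$-modules, so the maps are bijective for large $e$. Fix such an $e\geq1$. A generator of $\OO(es)|_s$, which exists by Lemma~\ref{lem:trivial}, then lifts to a section of $\OO(es)$. Together with the canonical section it defines a morphism $\varphi\colon\overline C\to\P^1_R$ with $\varphi^{-1}(\infty)=es$.

Let $\overline C\to P\to\P^1_R$ be the Stein factorization of $\varphi$. The points which are isolated in their fibers under $\varphi$ form an open set $\Omega$, and $\Omega\to P$ is an open immersion \cite[III, 4.4.1]{EGA}. Put $C'=C\cap\Omega$. Over a point of $\spec(R/\fa)$ the fiber of $C$ is an affine line, and exactly one of its points maps to $\infty$. So $\varphi$ is nonconstant on this line, and $\A^1_{R/\fa}\subseteq C'$. As $\fa$ lies in the Jacobson radical, $C'$ contains every section of $C$. The map $\overline C\to P$ is surjective, so the fiber of the finite map $P\to\P^1_R$ over $\infty$ lies in $C'$ and equals $es$. Hence $s$ is ample.
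\end{proof}

The use of the Kummer sequence below is taken from \cite[Theorem~4.3]{SV96}.

\begin{proposition}\label{prop:divide}
Let $s_0,s_1$ be sections of $C$ and let $n\geq1$ be invertible in $R$. There are effective Cartier divisors $E_0,E_1$ on $C$, finite and surjective over $R$, and an effective Cartier divisor $\DD$ on $C\times\A^1$, finite and surjective over $\A^1_R$, such that
\[
\DD_0=s_0+nE_0,\qquad\DD_1=s_1+nE_1.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:compactify} to $s_0$, and let $i\colon Y\to P$ be the reduced complement of $C'$. Let $\Pic(P,Y)$ be the group of line bundles on $P$ with a trivialization on $Y$. It equals $H^1(P,\G_{P,Y})$ for the \'etale sheaf $\G_{P,Y}=\ker(\G_m\to i_*\G_m)$. A Cartier divisor $D$ disjoint from $Y$ has a class $[D]\in\Pic(P,Y)$. The exact sequence
\[
0\to j_!\mu_n\to\G_{P,Y}\xrightarrow{n}\G_{P,Y}\to0
\]
gives an injection $\Pic(P,Y)/n\to H^2(P,j_!\mu_n)$. We claim that the image $c$ of $[s_1]-[s_0]$ is zero.

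By Theorem~\ref{thm:gabber} we may check this on $P\otimes R/\fa$. Let $\pi$ be the structure map of this scheme to $\spec(R/\fa)$. The stalk of $R^a\pi_*j_!\mu_n$ at an algebraically closed field $\kappa$ is $H^a_c(\A^1_\kappa,\mu_n)$, which vanishes for $a\neq2$. By the Leray spectral sequence it suffices to show that $c$ vanishes on each such geometric fiber $P_\kappa$. The inclusion $\A^1_\kappa=C'_\kappa\subseteq P_\kappa$ extends to a finite map $\P^1_\kappa\to P_\kappa$ sending $\infty$ into $Y$. This map induces an isomorphism on $H^2(-,j_!\mu_n)$. In $\Pic(\P^1_\kappa,\infty)$ the class $[s_1]-[s_0]$ is zero, since $(t-s_1)/(t-s_0)$ has the value $1$ at $\infty$. The claim follows.

Write $[s_1]-[s_0]=n\eta$, where $\eta$ is given by a line bundle $M$ trivialized on $Y$. For large $N$, Serre vanishing shows that the trivialization of $M(Ns_0)|_Y$ extends to a global section of $M(Ns_0)$. Its zero scheme $E$ is proper over $R$ and contained in $C'$. So $E$ is closed in the affine scheme $C$ and finite over $R$. It is therefore a Cartier divisor, with $[E]=\eta+N[s_0]$. Put $E_0=E+s_0$ and $E_1=(N+1)s_0$. Then
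\[
[s_0+nE_0]=[s_1+nE_1]\quad\text{in }\Pic(P,Y).
\]
Thus these two divisors are the zero schemes of sections $\sigma_0,\sigma_1$ of one line bundle, with the same nowhere vanishing restriction to $Y$. Let $\DD\subseteq P\times\A^1$ be the zero scheme of $(1-\lambda)\sigma_0+\lambda\sigma_1$. It misses $Y\times\A^1$, so as before it is a Cartier divisor on $C\times\A^1$, finite and flat over $\A^1_R$. Its degree is positive along $\lambda=0$, hence everywhere.
\end{proof}

\section{Rigidity for Henselian pairs}\label{sec:rigidity}

We first treat groups of invertible order and then apply the induction theorem. The following lemma is an equivariant form of the tubular neighborhood argument used in \cite{Elk73}.

\begin{lemma}\label{lem:tube}
Suppose that $|G|$ is invertible in $k$. Let $U$ be a smooth invariant closed subscheme of a representation $V$. Let $(A,I)$ be a Henselian pair with $G$-action, and let $\varphi\colon\spec(A)\to V$ be an equivariant map whose restriction to $\spec(A/I)$ factors through $U$. One can assign to $\varphi$ an equivariant map $\widehat\varphi\colon\spec(A)\to U$ which agrees with $\varphi$ modulo $I$. The assignment is natural in $(A,I)$, and $\widehat\varphi=\varphi$ if $\varphi$ factors through $U$.
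\end{lemma}
\begin{proof}
By averaging, the tangent bundle of $U$ has an invariant complement $N$ in $U\times V$. The map $e\colon N\to V$, $(u,v)\mapsto u+v$, is \'etale along the zero section $z\colon U\to N$. Choose a function which is $1$ on $z(U)$ and vanishes where $e$ is not \'etale, and invert the product of its translates. This gives an invariant affine neighborhood $N^\circ$ of $z(U)$ on which $e$ is \'etale. By (H1), $\varphi$ has a unique lift to $N^\circ$ which agrees with $z\circ\varphi$ modulo $I$. Let $\widehat\varphi$ be its projection to $U$. Equivariance and the remaining assertions follow from the uniqueness of the lift.
\end{proof}

\begin{proposition}\label{prop:twomaps}
Suppose that $|G|$ and $n$ are invertible in $k$. Let $F$ be a homotopy invariant equivariant pseudo pretheory, $U$ a smooth affine $G$-scheme, and $\alpha\in F(U)$ a section with $n\alpha=0$. Let $(A,I)$ be a Henselian pair with $G$-action. If $f_0,f_1\colon\spec(A)\to U$ are equivariant and agree modulo $I$, then $f_0^*\alpha=f_1^*\alpha$.
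\end{proposition}
\begin{proof}
Let $B=\OO(U\times U)$. The map $(f_0,f_1)$ factors uniquely, hence equivariantly, through the Henselization of $B$ along the ideal of the diagonal. So we may assume that $(A,I)$ is this Henselization and that $f_0,f_1$ are the projections. Put $S=\spec(A)$, and write $A=B\otimes_{B^G}R$ with $(R,\fa)$ as in Lemma~\ref{lem:quotient}.

Let $R'$ be the Henselization of $R[t]$ along $\fa[t]$, and let $A'=A\otimes_RR'$, with $G$ acting on the first factor. By (H3) the pair $(A',IA')$ is Henselian. Embed $U$ equivariantly as a closed subscheme of a representation $V$, and consider
\[
\varphi=(1-t)f_0+tf_1\colon\spec(A')\to V.
\]
It agrees with $f_0$ modulo $IA'$, so Lemma~\ref{lem:tube} gives $\widehat\varphi\colon\spec(A')\to U$. For $i=0,1$, evaluation at $t=i$ extends to an $R$-algebra map $R'\to R$, and so gives a map of pairs $(A',IA')\to(A,I)$. By naturality, the restriction of $\widehat\varphi$ along it is $\widehat{f_i}=f_i$.

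By (H2), $\spec(R')$ is a cofiltered limit of curves $C$ of the kind studied in Section~\ref{sec:curves}. So $\widehat\varphi$ comes from an equivariant map
\[
h\colon S\times_RC\to U
\]
for one such $C$, and $C$ has sections $s_0,s_1$ with $h\circ s_i=f_i$. Choose $E_0,E_1,\DD$ as in Proposition~\ref{prop:divide}. By Lemma~\ref{lem:trivial}, choose trivializations of $\OO(E_i)$ on $E_i$ and on $s_i$.

The ring $R$ is a filtered colimit of \'etale $B^G$-algebras $R_\nu$. The curve $C$, its sections, the divisors, and the trivializations descend to some $R_\nu$ with their stated properties \cite[IV, \S8 and 17.7.8]{EGA}. Pull them back to the smooth affine $G$-scheme $S_\nu=\spec(B\otimes_{B^G}R_\nu)$. After increasing $\nu$, the equivariant map $h$ and the identities $h\circ s_i=f_i$ are defined over $S_\nu$ as well. The divisors and trivializations are equivariant, since they come from $R_\nu$, on which $G$ acts trivially. So (T2) and (T3) give
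\[
\tr_{\DD_i}(h^*\alpha)=s_i^*h^*\alpha+n\tr_{E_i}(h^*\alpha)=f_i^*\alpha\quad\text{in }F(S_\nu).
\]
By \eqref{eq:homotopy} the left side is independent of $i$.
\end{proof}

\begin{theorem}[Rigidity for Admissible Groups]\label{thm:rigid}
Suppose that $G$ is $\ell$-admissible over $k$. Then every homotopy invariant equivariant pseudo pretheory $F$ on $\Sm^G_k$ with $\ell$-primary torsion values is rigid.
\end{theorem}
\begin{proof}
Assume first that $|G|$ is invertible in $k$. Let $(A,I)$ be a Henselian pair with $G$-action and $\bar f\colon\spec(A/I)\to U$ an equivariant map to a smooth affine $G$-scheme. Embed $U$ in a representation $V$. The map $(V\otimes A)^G\to(V\otimes A/I)^G$ is surjective, so by Lemma~\ref{lem:tube} the map $\bar f$ extends to an equivariant map $f\colon\spec(A)\to U$. By Proposition~\ref{prop:twomaps}, $f^*\colon F(U)\to F(\spec(A))$ depends only on $\bar f$. These homomorphisms are therefore compatible with equivariant maps $U\to U'$. They define a map $F(\spec(A/I))\to F(\spec(A))$, $\bar f^*\alpha\mapsto f^*\alpha$, which is inverse to restriction.

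For the general case we use induction on $|G|$, noting that subgroups of $G$ are again $\ell$-admissible. We may assume that $p=\ch(k)$ divides $|G|$. Then Theorem~\ref{thm:induction} applies with $d$ prime to $\ell$. As $dq$ acts invertibly on $F$, this presheaf is a retract of $\bigoplus_iF(-\times Z_i)$. By Lemma~\ref{lem:induced}, each summand has the form $\Phi_i\circ\res$, where $\Phi_i$ satisfies the hypotheses of the theorem for the proper subgroup $H_i$. So $\Phi_i$ is rigid, and Lemma~\ref{lem:res} finishes the proof.
\end{proof}

We turn to Theorem~\ref{thm:transfers}. A \emph{presheaf with equivariant transfers} is an additive presheaf on the category of smooth $G$-schemes and invariant finite correspondences \cite[Section~4]{HVO}. A \emph{$K_0^G$-presheaf} is an additive presheaf on the category in which the maps from $X$ to $Y$ form the Grothendieck group of equivariant coherent sheaves on $X\times Y$ that are flat over $X$ and have support finite over $X$ \cite[\S3.3]{HRO}.

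Both are equivariant pseudo pretheories, and the verification in \cite[\S3.3]{HRO} does not depend on the order of $G$. In the first case $\tr_D$ is induced by the cycle of $D$. In the second it is induced by $\OO_D$, and (T3) comes from the sequence $0\to\OO(-D)|_{D'}\to\OO_{D+D'}\to\OO_D\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:transfers}]
We may assume that $F$ is $\ell$-primary and, by Theorem~\ref{thm:rigid}, that $\ch(k)=p>0$. If $H\subseteq G$ has order prime to $p$, then $F(-\times G/H)$ is rigid by Lemma~\ref{lem:induced}, Theorem~\ref{thm:rigid}, and Lemma~\ref{lem:res}. It suffices to exhibit $F$ as a retract of a sum of such presheaves. The projection $S\times G/H\to S$ and the transpose of its graph give maps of presheaves
\begin{equation}\label{eq:composite}
F\to F(-\times G/H)\to F.
\end{equation}
For a presheaf with equivariant transfers the composite is multiplication by $[G:H]$, and we take for $H$ a Sylow $\ell$-subgroup.

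Let $F$ be a $K_0^G$-presheaf, and let $\Lambda$ be the Grothendieck ring of finite dimensional representations of $G$ over $k$, tensored with $\Z_{(\ell)}$. A representation $V$ acts on $F(S)$ through the sheaf $\OO_\Delta\otimes V$ on $S\times S$. This makes $F$ a presheaf of $\Lambda$-modules, and \eqref{eq:composite} is multiplication by the class of $k[G/H]$. So it is enough to show that these classes, for $H$ of order prime to $p$, generate the unit ideal of $\Lambda$. We use the argument of Solomon's induction theorem \cite{Sol61}.

Brauer characters embed $\Lambda$ in a finite product of rings of cyclotomic integers localized at $\ell$, indexed by the elements $g$ of order prime to $p$ \cite[\S\S14.6, 18.2]{Ser77}. By lying over, each maximal ideal of $\Lambda$ is the kernel of evaluation at some such $g$ modulo a prime above $\ell$. The value of $k[G/H]$ at $g$ is $|(G/H)^g|$. Let $Q$ be the part of $\langle g\rangle$ of order prime to $\ell$, and let $N$ be its normalizer. Choose $H\ni g$ such that $H/Q$ is a Sylow $\ell$-subgroup of $N/Q$. Then $H$ has order prime to $p$, and $Q$ contains all elements of $H$ of order prime to $\ell$. If $g$ fixes $xH$, then $x^{-1}Qx\subseteq H$, and so $x\in N$. Since $g$ acts on $N/H$ with $\ell$-power order,
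\[
|(G/H)^g|=|(N/H)^g|\equiv[N:H]\not\equiv0\pmod\ell.
\]
Thus no maximal ideal contains all the classes in question.
\end{proof}

\section{On the failure of rigidity}\label{sec:failure}

When $\ch(k)$ divides the order of a group $H$, the fixed point scheme of a smooth $H$-scheme can be singular, as was shown by Fogarty and Norman \cite{FN77}. We show that if $H^1(H,\chi)=0$ for all characters $\chi$, then fixed point schemes of curves remain smooth over the fixed point scheme of the base at the points that matter. This yields a pseudo pretheory which detects the singularities occurring in higher dimension.

\subsection{A pseudo pretheory from jets}
Let $K$ be a field and $T$ the spectrum of a finite local $K$-algebra with residue field $K$. For a $K$-scheme $Y$ of finite type, let $J(Y)$ be the $K$-scheme of finite type representing $W\mapsto\Hom_K(W\times T,Y)$. It is a Weil restriction for affine $Y$, and these glue because $T$ has a single point. Evaluation at that point is a map $J(Y)\to Y$, which we call the \emph{center}. We write $\Theta$ for relative tangent bundles.

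\begin{lemma}\label{lem:jets}
If $Y\to Y'$ is smooth, then $J(Y)\to Y\times_{Y'}J(Y')$ is surjective on $K$-points and bijective on connected components.
\end{lemma}
\begin{proof}
Choose closed subschemes $T_1\subset\dots\subset T_r=T$ with $T_i$ of length $i$, and let $J_i$ be the corresponding functors. Put $Q_i=J_i(Y)\times_{J_i(Y')}J(Y')$, so that our map is $Q_r\to Q_1$. By smoothness, $Q_{i+1}\to Q_i$ is a torsor under the pullback of $\Theta_{Y/Y'}$. Zariski locally on $Q_i$ it is the projection from a product with an affine space.
\end{proof}

Let $H$ be a finite group, acting trivially on $T$. For $X\in\Sm^H_K$, the $K$-points of $J(X^H)$ are the equivariant maps $T\to X$. Define
\[
F_T(X)=\operatorname{im}\Bigl(H^0\bigl(J(X^H),\Z/\ell\bigr)\to\operatorname{Map}\bigl(J(X^H)(K),\Z/\ell\bigr)\Bigr).
\]
Thus a section is a function on the equivariant maps $T\to X$ which extends to a locally constant function on $J(X^H)$.

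\begin{proposition}\label{prop:FT}
Suppose that every finite extension of $K$ has degree a power of $\ell$, and that $H^1(H,\chi)=0$ for every character $\chi\colon H\to K^\times$. Then $F_T$ is a homotopy invariant equivariant pseudo pretheory on $\Sm^H_K$.
\end{proposition}
\begin{proof}
The presheaf is additive since $T$ is connected. It is homotopy invariant since $J((X\times\A^1)^H)$ is the product of $J(X^H)$ with an affine space.

Let $X\to S$ be a curve. At a point $y\in X^H$ the group acts on the line $\Theta_{X/S}(y)$ by a character $\chi_y\colon H\to K(y)^\times$. Put
\[
X'=\{y:\chi_y=1\},\qquad X''=\{y:\chi_y\neq1,\ \chi_y(H)\subseteq K^\times\}.
\]
The action on $\Theta_{X/S}|_{X^H}$ is given by a morphism from $X^H$ to a finite $K$-scheme, namely a product of copies of $\mu_{|H|}$. So $X'$ and $X''$ are open and closed subschemes of $X^H$. Their union $X^\flat$ contains all $K$-points of $X^H$.

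We claim that $X^\flat\to S^H$ is smooth. Let $\Lambda$ be an Artinian local $K$-algebra and $\mathfrak n$ an ideal killed by its maximal ideal. Suppose we are given compatible maps $\spec(\Lambda)\to S^H$ and $\spec(\Lambda/\mathfrak n)\to X^\flat$, the latter with image $y$. The extensions to an $S$-morphism $\spec(\Lambda)\to X$ form a torsor under $\Theta_{X/S}(y)\otimes\mathfrak n$, with a compatible action of $H$. This module is a sum of copies of a $K$-valued character, so its first cohomology vanishes. Hence some extension is $H$-fixed, that is, factors through $X^H$. The claim follows from the infinitesimal criterion for smoothness \cite[IV, 17.14.2]{EGA}.

The relative tangent space of $X^\flat$ at $y$ is $\Theta_{X/S}(y)^H$. So $X''$ is \'etale over $S^H$, while $X'$ has relative dimension one. The closed immersion $X'\to X\times_SS^H$ is a map between smooth $S^H$-schemes of the same relative dimension, and hence is also an open immersion.

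Now let $D$ be an invariant effective Cartier divisor on $X$ which is finite over $S$. For $y\in X^H$ let $\psi^D_y$ be the character of $H$ on the fiber of $\OO(D)$. The canonical section is invariant, so
\begin{equation}\label{eq:psi}
\psi^D_y=1\quad\text{if }y\notin D.
\end{equation}
Let $Z'=D\cap X'$. It is open and closed in $D\times_SS^H$, hence finite and flat over $S^H$. Let $Z''$ be the open and closed subscheme of $X''$ where $\psi^D_y\neq1$. It is \'etale over $S^H$. It is also finite over $S^H$, because it is closed in $X\times_SS^H$ and supported on $D$ by \eqref{eq:psi}. So $Z=Z'\amalg Z''\subseteq X^\flat$ is finite and flat over $S^H$. If $y\in X^H(K)$ lies over $s$, the length of the fiber $Z_s$ at $y$ is
\[
m_D(y)=\begin{cases}
\text{the multiplicity of $y$ in $D_s$}&\text{if }\chi_y=1,\\
1&\text{if }\chi_y\neq1\text{ and }\psi^D_y\neq1,\\
0&\text{if }\chi_y\neq1\text{ and }\psi^D_y=1.
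\end{cases}
\]

Let $\alpha\in F_T(X)$, and let $t\colon T\to S^H$ have center $s$. For each $y\in X^H(K)$ over $s$, Lemma~\ref{lem:jets} applied to $X^\flat\to S^H$ gives a lift $t_y\colon T\to X^H$ of $t$ with center $y$. It also shows that $\alpha(t_y)$ does not depend on the lift. Define
\begin{equation}\label{eq:transfer}
\tr_D(\alpha)(t)=\sum_ym_D(y)\,\alpha(t_y).
\end{equation}
To see that this function lies in $F_T(S)$, extend $\alpha$ to a locally constant function on $J(X^H)$. By Lemma~\ref{lem:jets}, its restriction to $J(X^\flat)$ descends to a locally constant function $\bar\alpha$ on $X^\flat\times_{S^H}J(S^H)$. For $c\in\Z/\ell$, the part of $Z\times_{S^H}J(S^H)$ on which $\bar\alpha=c$ is finite and flat over $J(S^H)$. Its degree $d_c$ is a locally constant function on $J(S^H)$. At a $K$-point $t$, the function $\sum_cc\,d_c$ agrees with \eqref{eq:transfer}, since points of $Z_s$ with residue field different from $K$ have degree divisible by $\ell$.

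It remains to check the axioms. Axiom (T1) follows from \eqref{eq:transfer}, because $m_D(y)$ depends only on the fibers $X_s$ and $D_s$. Suppose that $D$ is the image of a section $i$. Then $\OO(D)|_D\cong\Theta_{X/S}|_D$ equivariantly, so $m_D(i(s))=1$. All other $m_D(y)$ vanish by \eqref{eq:psi}. Taking $t_{i(s)}=i\circ t$ gives (T2). Finally, suppose that $\OO(D)|_{D'}$ is equivariantly trivial. If $y\in D'$ then $\psi^D_y=1$, and otherwise $\psi^{D'}_y=1$. Since $\psi^{D+D'}_y=\psi^D_y\psi^{D'}_y$, we obtain $m_{D+D'}(y)=m_D(y)+m_{D'}(y)$ when $\chi_y\neq1$. The same identity is clear when $\chi_y=1$. This proves (T3).
\end{proof}

\subsection{The counterexample}
We need a scheme $T$ whose identity map cannot be deformed to a constant map. Closely related local algebras are studied in \cite{Kur07}. We use a truncation of a standard plane curve singularity which is not quasi-homogeneous. Put
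\[
f=x^2y^2+x^5+y^5,\qquad Y=\spec\bigl(K[x,y]/(f)\bigr),\qquad T=\spec\bigl(K[x,y]/((f)+\fm^6)\bigr),
\]
where $\fm=(x,y)$. A point of $J(Y)$ is a pair of truncated power series in $x,y$. The determinant of their linear terms is a regular function $\delta$ on $J(Y)$.

\begin{lemma}\label{lem:delta}
The locus $\{\delta\neq0\}$ is open and closed in $J(Y)$.
\end{lemma}
\begin{proof}
We show that $\delta^2=1$ on this locus. A point of it over an algebraically closed field $\kappa$ is represented by $\varphi_1,\varphi_2\in\kappa[[x,y]]$ with independent linear terms $l_1,l_2$, such that
\begin{equation}\label{eq:endo}
f(\varphi_1,\varphi_2)\equiv\varepsilon f\pmod{\fm^6}
\end{equation}
for some $\varepsilon\in\kappa[[x,y]]$. Let $(a,b)$ be the center. As $\varphi_1-a$ and $\varphi_2-b$ are formal coordinates, $f$ vanishes to order at least four at $(a,b)$. If $(a,b)\neq(0,0)$, then
\[
f(at,bt)=t^4\bigl(a^2b^2+(a^5+b^5)t\bigr)
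\]
is a nonzero polynomial of degree at most five with fourfold roots at $0$ and $1$. This is impossible, so the center is the origin.

The terms of degree four in \eqref{eq:endo} give $(l_1l_2)^2=\varepsilon(0)x^2y^2$. Interchanging $\varphi_1$ and $\varphi_2$ changes only the sign of $\delta$. So we may assume $l_1=\lambda x$ and $l_2=\mu y$, and then $\varepsilon(0)=\lambda^2\mu^2$. We have $\varphi_1\varphi_2\in(xy)+\fm^3$, and hence $(\varphi_1\varphi_2)^2\in(xy)+\fm^6$. Reducing \eqref{eq:endo} modulo $(xy)+\fm^6$ gives
\[
\lambda^5x^5+\mu^5y^5=\lambda^2\mu^2(x^5+y^5).
\]
Therefore $(\lambda\mu)^5=(\lambda\mu)^4$, and $\lambda\mu=1$.
\end{proof}

\begin{theorem}\label{thm:failure}
Suppose that $G$ is not $\ell$-admissible over $k$. Then there are a homotopy invariant equivariant pseudo pretheory $F$ on $\Sm^G_k$ with $\ell F=0$, a smooth affine $G$-scheme $W$, a point $w\in W(k)$, and a section $\alpha\in F(W)$ which vanishes on $Gw$ but not on $\spec(\OO^h_{W,Gw})$.
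\end{theorem}
\begin{proof}
By assumption $\ch(k)=p>0$, and $G$ has a subgroup $H$ of order divisible by $p$ with the following property: over every finite extension of $k$ of degree prime to $\ell$, every action of $H$ on the affine line has a fixed point. Let $K\subseteq\bar k$ be the fixed field of a Sylow pro-$\ell$ subgroup of $\Aut(\bar k/k)$. Finite extensions of $K$ have $\ell$-power degree. Finite subextensions of $K/k$ have degree prime to $\ell$, since $\ell\neq p$. Any action of $H$ on $\A^1_K$ is defined over such a subextension. So by Lemma~\ref{lem:affine}(1), the hypotheses of Proposition~\ref{prop:FT} hold. With $T$ as above, put
\[
F(X)=F_T(\res X_K).
\]
This is a homotopy invariant equivariant pseudo pretheory on $\Sm^G_k$.

Consider the $k$-scheme
\[
W'=\Bigl\{(x,y,(e_g)_{g\in H})\in\A^2\times\A^{|H|}:\sum_{g\in H}e_g=f(x,y)\Bigr\},
\]
where $H$ fixes $x$ and $y$ and permutes the $e_g$ by translation. As a scheme it is an affine space of dimension $|H|+1$. Since $|H|=0$ in $k$, we have $(W'_K)^H=Y\times\A^1$. By Lemma~\ref{lem:delta}, the characteristic function of $\{\delta\neq0\}$ defines a section of $F_T(W'_K)$. Let $W=G\times^HW'$, and let $w$ be the origin of $W'$. The scheme $W'$ is open, closed, and $H$-invariant in $W$, so extension by zero gives $\alpha\in F(W)$.

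Every map $T\to(Gw)_K$ is constant, so $\alpha$ vanishes on $Gw$. On the other hand, $\alpha$ has the value $1$ on the $H$-equivariant map $\iota=(x,y,0)\colon T\to W'_K$, whose center is $w$. This map lifts uniquely, hence $H$-equivariantly, to the base change to $K$ of every equivariant \'etale neighborhood of $Gw$, with center the marked point over $w$. So $\alpha$ is nonzero on all these neighborhoods. By Lemma~\ref{lem:quotient} the Henselization is a cofiltered limit of affine such neighborhoods, and so $\alpha$ is nonzero on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:rigid}, and (3) is a special case of (2). If (3) holds, then in the situation of (4) restriction from $S$ to its closed orbit is injective on $F$. This gives (4).

Suppose that (1) fails. Take $F,W,w,\alpha$ as in Theorem~\ref{thm:failure}, and put $S=\spec(\OO^h_{W,Gw})$. The canonical map $S\to W$ and the composite $S\to W\to G/H\cong Gw\subseteq W$ define two equivariant sections of $S\times W\to S$ which agree on the closed orbit. The pullback of $\alpha$ along the first is nonzero, and along the second it is zero. So (4) fails.
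\end{proof}

\begin{remark}
The counterexample to (4) has relative dimension $|H|+1$. For groups which are not $\ell$-admissible, we do not decide whether the special case of (4) in relative dimension one holds for all pseudo pretheories. By Theorem~\ref{thm:transfers}, the presheaf $F$ of Theorem~\ref{thm:failure} extends neither to a presheaf with equivariant transfers nor to a $K_0^G$-presheaf.
\end{remark}

\end{document}
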